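\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\newtheorem{la}{Lemma}[section]
\newtheorem{prop}[la]{Proposition}
\newtheorem{Number}[la]{\!\!}
\newenvironment{numba}{\begin{Number}\rm}{\end{Number}}
\newcommand{\qed}{\nopagebreak\hspace*{\fill}$\Box$\medskip\par}
\newenvironment{proof}{\noindent{\bf Proof.}}{\qed}
\newcommand{\N}{{\mathbb N}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\wb}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\sub}{\subseteq}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\SO}{SO}
\begin{document}
\begin{center}
{\Large\bf Completeness of free products\\[2mm] of topological groups}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
We prove that the free product of an arbitrary family of complete topological groups is complete. This holds both for the two-sided uniformity (Raikov completeness) and for the left uniformity (Weil completeness), and answers a question from Pestov's 1993 survey. More precisely, a left Cauchy net in a free product of Raikov complete groups converges as soon as its projections to the factors converge. It follows that the cartesian subgroup of such a free product is Weil complete, even if none of the factors is, and that Raikov completion commutes with free products.
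\end{abstract}
{\bf Classification:} 22A05 (primary); 20E06, 54E15, 54H11

\section*{Introduction and statement of the main results}

Let $(G_j)_{j\in J}$ be a family of Hausdorff topological groups. Its \emph{free product} $Q=\ast_{j\in J}\,G_j$ is the free product of the underlying groups, with the finest group topology for which all inclusion maps $G_j\to Q$ are continuous. Graev \cite{Gr2} showed that $Q$ is Hausdorff, so it is the coproduct in the category of Hausdorff topological groups. We are concerned with the completeness of~$Q$.

Two notions have to be distinguished. A topological group is \emph{Weil complete} if every left Cauchy net converges. It is \emph{Raikov complete} if every net converges which is both left and right Cauchy. The first property implies the second, but not conversely (see \cite{AT}, \cite{RD}).

Free products of finitely many $k_\omega$-groups are $k_\omega$-groups (see \cite{Ord} and \cite{MOT}), and hence Weil complete by a theorem of Hunt and Morris~\cite{HM}. For the closely related free topological group $F(X)$ of a Tychonoff space~$X$, Weil completeness was proved by Graev for compact~$X$ \cite{Gr1}, by Uspenskii for metrizable~$X$ \cite{Usp}, and by Sipacheva for every Dieudonn\'e complete~$X$ (see \cite{Sip}). Free abelian groups and free vector spaces over complete uniform spaces are treated in~\cite{Unif}. For free products, Pestov \cite[Section~5]{Pes} posed the problem of deciding whether the free product of two complete topological groups, or of an arbitrary family of them, is complete. We know of no published solution.

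The answer is affirmative for both notions of completeness, with no further hypotheses on the factors. Let $\pr_j\colon Q\to G_j$ be the continuous homomorphism which is the identity on~$G_j$ and trivial on the other factors.\\[4mm]
{\bf Theorem A.}
\emph{Let $(G_j)_{j\in J}$ be a family of Raikov complete topological groups and $Q$ be its free product.}
\begin{itemize}
\item[(a)] \emph{A left Cauchy net $(x_\alpha)$ in $Q$ converges if and only if $(\pr_j(x_\alpha))$ converges in $G_j$ for each $j\in J$.}
\item[(b)] \emph{$Q$ is Raikov complete.}
\item[(c)] \emph{If each $G_j$ is Weil complete, then $Q$ is Weil complete.}
\end{itemize}
Each $G_j$ is a retract of~$Q$ and thus a closed subgroup. Hence the hypotheses of (b) and~(c) are also necessary.

We deduce Theorem~A from a result on free products with only one non-discrete factor.\\[4mm]
{\bf Theorem B.}
\emph{Let $G$ be a Raikov complete topological group and $F$ be a discrete free group. Then the normal closure of $F$ in $G*F$ is Weil complete.}\\[4mm]
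Let us record two consequences and describe the method.\\[3mm]
{\bf Cartesian subgroups.}
The kernel of the homomorphism $(\pr_j)_{j\in J}\colon Q\to\prod_{j\in J}G_j$ is called the \emph{cartesian subgroup} of~$Q$. By Theorem~A\,(a), it is Weil complete whenever the factors are Raikov complete. For example, the factors may be symmetric groups of arbitrary infinite sets (with the topology of pointwise convergence), or unitary groups of arbitrary infinite-dimensional Hilbert spaces (with the strong operator topology). None of these groups is Weil complete.\\[3mm]
{\bf Completions.}
Let the $G_j$ be arbitrary Hausdorff topological groups, and write $\widehat{H}$ for the Raikov completion of a group~$H$. The natural homomorphism $Q\to Q':=\ast_{j\in J}\,\widehat{G_j}$ has dense image. The maps $G_j\to\widehat{Q}$ extend to $\widehat{G_j}$ and induce a continuous homomorphism $Q'\to\widehat{Q}$. The composition $Q\to Q'\to\widehat{Q}$ is the canonical embedding, so $Q\to Q'$ is a topological embedding. As $Q'$ is Raikov complete by Theorem~A\,(b), we obtain
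\[
\widehat{Q}\;\cong\;\ast_{j\in J}\,\widehat{G_j}.
\]
{\bf Method of proof.}
We use identity neighbourhoods made of products of conjugates of small elements, as in \cite{RD} and \cite[Theorem~2.5]{Pes}. Non-crossing cancellation schemes and estimates in bi-invariant metrics are also classical tools for free topological groups (see \cite{Gr1}, \cite{Sip}, and \cite{Slu} for free products).

The first step, Lemma~\ref{diag}, adapts the diagonal argument which proves completeness of strict direct limits (see \cite[Ch.\,II, \S4, no.\,6]{Bou} for locally convex spaces and \cite[Theorem~A]{Glo} for groups). In a free product, the small conjugates occur in arbitrary order. The argument therefore does not place a Cauchy net near the words of some bounded length. It only bounds the number of letters from~$F$ which lie outside arbitrarily small conjugates. We follow these finitely many letters through the cancellations and obtain the limit from them. If $G$ is not Weil complete, they may escape to points of the left completion which are not in~$G$. Section~\ref{secavoid} deals with this possibility.

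\section{Preliminaries and notation}

Topological groups are Hausdorff, with neutral element~$e$, and $\N=\{1,2,\ldots\}$. A \emph{length function} on a topological group $H$ is a continuous map $\ell\colon H\to[0,\infty[$ with $\ell(e)=0$, $\ell(g^{-1})=\ell(g)$ and $\ell(gh)\leq\ell(g)+\ell(h)$. Every identity neighbourhood contains $\{\ell<1\}$ for some length function~$\ell$ (see \cite[\S3.3]{AT}).

Until the end of Section~\ref{secB}, we fix a Raikov complete group~$G$ and the discrete free group $F$ on a set~$T$. We put $P:=G*F$. Let $\pi\colon P\to G$ be the retraction which is trivial on~$F$, and let $K:=\ker\pi$ be the normal closure of~$F$. As an abstract group, $K$ is free on the elements $gtg^{-1}$ with $g\in G$ and $t\in T$.

A \emph{pseudometric} always means a continuous left invariant pseudometric on~$G$. These define the left uniformity of~$G$. They extend to the completion $\wb{G}$ of this uniform space and define its topology.

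\begin{numba}
A \emph{word} is a finite sequence of \emph{letters}. Each letter is either an element of~$G$ (a \emph{$G$-letter}) or a symbol $t^{\pm1}$ with $t\in T$ (a \emph{marker} with \emph{label}~$t$). Letters of a word are always understood as occurrences. Words are concatenated and inverted formally, without any reduction. We write $\omega\sim\omega'$ if two words have the same value in~$P$. Functions on~$P$ are applied to words through their values.

The \emph{position} of a marker $a$ in a word $\omega=\omega_1a\,\omega_2$ is $\pos(a):=\pi(\omega_1)\in G$. Deleting markers changes neither $\pi(\omega)$ nor the positions of the remaining markers. The ordered product
\begin{equation}\label{kappa}
\kappa(\omega):=\prod_a \pos(a)\,a\,\pos(a)^{-1}\in K
\end{equation}
over the markers of $\omega$ is the value of $\omega\,\pi(\omega)^{-1}$.
\end{numba}

\begin{numba}
A \emph{term} is a word $c\,u\,c^{-1}$, where $c$ is a word and $u\in G$. We also denote it by $(c,u)$. A letter of $c$ and the corresponding letter of $c^{-1}$ form a \emph{mirror pair}. A \emph{subterm} is obtained by deleting some mirror pairs and possibly replacing $u$ with~$e$. A \emph{string} is a finite sequence of terms, regarded as a word by concatenation.

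A \emph{gauge} is a function $\mu$ from the set of terms to $[0,\infty[$ such that
\begin{itemize}
\item[(G1)] for each word $c$, we have $\mu(c,e)=0$, and $\mu(c,u)\to0$ as $u\to e$;
\item[(G2)] $\mu(c',u)\leq\mu(c,u)$ whenever $c'$ arises from $c$ by deleting letters.
\end{itemize}
Thus $\mu$ does not increase on passing to subterms. The gauges form a directed set under the pointwise order. Every non-negative function satisfying (G1) is dominated by a gauge: take the maximum over the finitely many~$c'$. The \emph{$\mu$-cost} of a finite family of terms is the sum of the values of~$\mu$ on them. For a string~$w$, we denote it by $\mu(w)$.

We say that $\mu$ \emph{controls} a length function $\ell$ on~$P$ if $\mu(c,u)\geq\ell(cuc^{-1})$ for all terms. Then $\ell(w)\leq\mu(w)$ for all strings~$w$. We say that $\mu$ \emph{controls} a pseudometric~$d$ if
\[
\mu(c,u)\geq\sum d(\pos(a),\pos(a'))
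\]
for all terms, the sum being taken over the mirror pairs $\{a,a'\}$ of markers in $cuc^{-1}$. By left invariance, this sum is the same if positions are computed in a longer word containing the term. Since $\pos(a')=\pi(c)u\pi(c)^{-1}\pos(a)$ for $a$ in~$c$, the sum satisfies (G1). Hence any finitely many length functions and pseudometrics are controlled by all sufficiently large gauges.
\end{numba}

\begin{la}\label{nbhd}
For each gauge $\mu$, the set $W(\mu)$ of values of strings $w$ with $\mu(w)<1$ is an identity neighbourhood in~$P$.
\end{la}
\begin{proof}
The sets $W(\mu)$ form a filter basis, and $W(2\mu)W(2\mu)\sub W(\mu)$. If $\mu'(c,u)\geq\mu(c,u^{-1})$ for all terms, then $W(\mu')^{-1}\sub W(\mu)$. If $\omega$ is a word and $\mu'(c,u)\geq\mu(\omega c,u)$ for all terms, then $\omega W(\mu')\omega^{-1}\sub W(\mu)$. Such gauges $\mu'$ exist. So the sets $W(\mu)$ are a basis of identity neighbourhoods for a (possibly non-Hausdorff) group topology on~$P$. It makes the inclusion of~$G$ continuous, by (G1) for the empty word. The inclusion of the discrete group~$F$ is continuous as well. The topology is therefore coarser than that of~$P$.
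\end{proof}

\section{Following markers through cancellations}\label{seccancel}

A partition of the letters of a word is \emph{non-crossing} if there are no letters $a<b<a'<b'$ with $a,a'$ in one part and $b,b'$ in another.

\begin{numba}
Let $\Theta$ be a non-empty word with value~$e$. By the normal form theorem for free products, $\Theta$ contains either a non-empty run of consecutive $G$-letters with product~$e$, or two adjacent mutually inverse markers. Call this set of letters a \emph{block}, remove it, and repeat. We obtain a non-crossing partition of the letters of~$\Theta$ into blocks, called a \emph{cancellation scheme}.

Deleting any union of blocks from $\Theta$ leaves a word with value~$e$, because the other blocks can still be removed in their original order. Two markers which form a block enclose a union of blocks. They therefore have the same position, as well as the same label.
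\end{numba}

\begin{numba}\label{classes}
Consider an equation $x\sim\Omega$ between words, with $\pi(x)=e$. Fix a cancellation scheme for $\Theta:=x^{-1}\Omega$. We identify the letters of~$x$ with the corresponding letters of~$x^{-1}$. Since $\pi(x)=e$, each marker of $x$ or $\Omega$ has the same position in that word as in~$\Theta$.

Suppose that some pairwise disjoint segments of~$\Omega$ are terms and have been declared \emph{linked}. The letters of $x$, and the letters of $\Omega$ outside the linked terms, are called \emph{outer}. By a \emph{class}, we mean a class of the equivalence relation on the letters of~$\Theta$ generated by the blocks and by the mirror pairs of the linked terms. Each class consists only of $G$-letters or only of markers.
\end{numba}

\begin{la}\label{cancel}
In the situation of {\rm\ref{classes}}, the following holds.
\begin{itemize}
\item[\rm(a)] Deleting a union of classes yields an equation $x'\sim\Omega'$ in which each linked term has been replaced with a subterm.\footnote{A deleted middle letter $u$ is understood to be replaced with~$e$.}
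\item[\rm(b)] A class of markers contains either no outer marker or exactly two, which we call \emph{partners}. Partners have the same label. If a gauge $\mu$ controls a pseudometric~$d$, then the sum of $d(\pos(a),\pos(b))$ over all pairs $\{a,b\}$ of partners is at most the $\mu$-cost of the linked terms.
\item[\rm(c)] Let $a$ and $b$ be partners. If a class contains an outer letter strictly between $a$ and $b$ in~$\Theta$, then all of its outer letters lie strictly between them.
\end{itemize}
\end{la}
\begin{proof}
(a) A union of classes is a union of blocks, and it contains both or neither of the letters of each linked mirror pair.

(b) Form a multigraph on the markers, with the blocks and the linked mirror pairs as edges. Outer markers have degree~$1$ and all others have degree~$2$. So each class is a cycle, or a path whose two ends are its outer markers. Labels do not change along edges, and positions change only along mirror pairs. As distinct paths have no edge in common, the estimate follows from the triangle inequality.

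(c) It suffices to show that the classes induce a non-crossing partition of the outer letters. Deleting a letter from a non-crossing partition leaves it non-crossing. So does merging the parts of two adjacent letters. Indeed, arrange the letters on a circle. Any third part cuts the circle into arcs, each of the two given parts lies in a single arc, and it is the same arc by adjacency.

Now start with the blocks and treat each linked term as follows. Delete its middle letter. Then, working outwards, merge the parts containing the two letters of a mirror pair (which have become adjacent) and delete these two letters. At the end, we have the partition induced by the classes.
\end{proof}

We call the sum in (b) the \emph{$d$-length} of the partner relation.

\section{Presentations of Cauchy nets}\label{secpres}

Until the end of Section~\ref{secB}, let $(x_\alpha)_{\alpha\in A}$ be a left Cauchy net in~$K$. We represent each $x_\alpha$ by a fixed word, also denoted~$x_\alpha$. Using Lemma~\ref{nbhd}, choose for each gauge $\mu$ an index $\alpha(\mu)\in A$ such that
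\[
x_\beta^{-1}x_\gamma\in W(\mu)\quad\mbox{for all $\beta,\gamma\geq\alpha(\mu)$.}
\]

\begin{numba}
Let $\nu,\mu$ be gauges and $N\in\N$. A \emph{$(\nu,N,\mu)$-presentation} of $x_\beta$ is a word
\[
\Omega=x_\alpha w\sim x_\beta,
\]
where $\alpha\geq\alpha(\nu)$ and $w$ is a string with $\nu(w)<1$, together with a choice of some terms of~$w$, called \emph{small}. We require that the small terms have $\mu$-cost $<1$, and that at most $N$ markers of~$\Omega$ lie outside the small terms. These are the \emph{main markers} of~$\Omega$. They include all markers of the \emph{initial word}~$x_\alpha$.
\end{numba}

The point of the next lemma is that $N$ does not depend on~$\mu$.

\begin{la}\label{diag}
For each gauge $\nu$, there is $N\in\N$ with the following property. For every gauge~$\mu$, all $x_\beta$ with sufficiently large $\beta$ have a $(\nu,N,\mu)$-presentation.
\end{la}
\begin{proof}
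Suppose not. Then for each $n\in\N$ there is a gauge $\mu_n$ such that $x_\beta$ has no $(\nu,n+2n^3,\mu_n)$-presentation, for a cofinal set of indices~$\beta$. Write $|c|$ for the number of markers in a word~$c$, and set
\[
\lambda(c,u):=\nu(c,u)+\sum_{n\leq|c|}\mu_n(c,u)+\sum_{n>|c|}\min\{n^{-2},\mu_n(c,u)\}.
\]
The last series converges uniformly, so $\lambda$ satisfies (G1). Choose a gauge $\lambda'\geq\lambda$, an index $\alpha\geq\alpha(\lambda'),\alpha(\nu)$, and then $n\in\N$ with $n\geq|x_\alpha|$.

Let $\beta\geq\alpha$. Then $x_\beta\sim x_\alpha w$ for a string $w$ with $\lambda'(w)<1$. In particular, $\nu(w)<1$. Declare a term $(c,u)$ of~$w$ to be small unless both $|c|<n$ and $\mu_n(c,u)>n^{-2}$. On small terms we have $\mu_n\leq\lambda$, so their $\mu_n$-cost is $<1$. Each of the other terms satisfies $\lambda(c,u)\geq n^{-2}$. There are thus fewer than $n^2$ of them, and each has fewer than $2n$ markers. Hence $x_\beta$ has a $(\nu,n+2n^3,\mu_n)$-presentation for every $\beta\geq\alpha$, a contradiction.
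\end{proof}

\begin{numba}
Let $I$ be the set of pairs $(\mu,\beta)$ of a gauge~$\mu$ and an index $\beta\in A$, directed by the product order. Fix an ultrafilter $\cU$ on~$I$ containing all sets $\{i\colon i\geq i_0\}$. The phrase ``almost all~$i$'' and all limits over~$i$ refer to~$\cU$. Limits of non-negative numbers are taken in $[0,\infty]$.

Given a gauge~$\nu$, take $N$ as in Lemma~\ref{diag}. For each $i=(\mu,\beta)\in I$, choose an index $\beta(i)\geq\beta$ and a $(\nu,N,\mu)$-presentation $\Omega_i$ of $x_{\beta(i)}$. We call $(\Omega_i)_{i\in I}$ a \emph{$\nu$-family}. Almost all $\Omega_i$ have the same number $m\leq N$ of main markers. We number them from left to right and denote their positions by
\[
p_1(i),\ldots,p_m(i)\in G.
\]
\end{numba}

\begin{numba}\label{compare}
Let $(\Omega_i)$ be a $\nu$-family, $\theta$ be a gauge and $x:=x_{\alpha(\theta)}$. For almost all~$i$, the small terms of $\Omega_i$ have $\theta$-cost $<1$, and there is a string $w_i$ with
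\begin{equation}\label{comp}
x\sim\Omega_iw_i\quad\mbox{and}\quad\theta(w_i)<1.
\end{equation}
Choose cancellation schemes for these equations. Declare the small terms of~$\Omega_i$ and all terms of~$w_i$ to be linked. The linked terms then have $\theta$-cost $<2$, and the outer markers are the markers of~$x$ together with the $m$ main markers. These admit only finitely many pairings, so the partner relation is the same for almost all~$i$. We call these data a \emph{$\theta$-comparison}.
\end{numba}

\section{Avoiding points of the left completion}\label{secavoid}

Lemma~\ref{cancel}\,(b) shows that partners are close in the left uniformity. The proof of the next lemma shows that partners on opposite sides of~(\ref{comp}) are also close in the right uniformity. This is where Raikov completeness enters.

\begin{la}\label{right}
For each $\xi\in\wb{G}\setminus G$, there is a gauge $\nu_\xi$ with the following property. Let $\theta\geq\nu\geq\nu_\xi$, and consider a $\theta$-comparison for a $\nu$-family. If the $j$th main marker is the partner of a marker of~$x$, then $p_j(i)$ does not converge to~$\xi$.
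\end{la}
\begin{proof}
For a length function $\ell$ on $G$ and $q\in G$, we have
\[
|\ell(gq^{-1})-\ell(hq^{-1})|\leq\ell(qg^{-1}hq^{-1})\quad\mbox{for all $g,h\in G$.}
\]
So $g\mapsto\ell(gq^{-1})$ extends to a continuous function $\ell_q$ on~$\wb{G}$. We claim that $\ell$ can be chosen such that
\begin{equation}\label{far}
\ell_q(\xi)>3\quad\mbox{for all $q\in G$.}
\end{equation}
Otherwise, take a net in $G$ converging to~$\xi$. For each $\ell$, there is $q\in G$ such that eventually its members $g$ satisfy $\ell(gq^{-1})<4$. Thus $\ell(gh^{-1})<8$ for all sufficiently late members $g,h$. The net is therefore right Cauchy as well as left Cauchy. It converges in~$G$, contrary to $\xi\notin G$.

Fix $\ell$ as in (\ref{far}), and let $\nu_\xi$ be a gauge controlling $\ell\circ\pi$. Suppose that the $j$th main marker $b$ is the partner of a marker $a$ of~$x$. Put $q:=\pos(a)$, which does not depend on~$i$. Write
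\[
\Omega_i=\omega_1\,\omega_2\,v,
\]
where $\omega_1$ is the part before~$b$, the word $\omega_2$ runs from $b$ to the end of the initial word or non-small term containing~$b$, and $v$ is the string of the subsequent terms. All letters of $\omega_2$ are outer. Since $\pi(\Omega_i)=e$, we have
\begin{equation}\label{first}
p_j(i)^{-1}=\pi(\omega_2)\pi(v).
\end{equation}

In (\ref{comp}), delete all classes containing an outer letter which precedes $a$ in~$x$ or precedes $b$ in~$\Omega_i$. These are precisely the outer letters strictly between $a$ and~$b$ in $x^{-1}\Omega_iw_i$. By Lemma~\ref{cancel}\,(c), no other outer letter is deleted. We obtain
\[
x'\sim\omega_1'\,\omega_2\,v'\,w_i',
\]
where $x'$ is the part of $x$ beginning with~$a$. Here $\omega_1'$ is a string of subterms of the small terms in~$\omega_1$, while $v'$ and $w_i'$ arise from $v$ and $w_i$ by passing to subterms. Apply $\pi$ and use $\pi(x')=q^{-1}$ and~(\ref{first}). This gives $q^{-1}=s_i\,p_j(i)^{-1}r_i$, that is,
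\[
p_j(i)=r_i\,q\,s_i,\qquad\mbox{where}\quad s_i:=\pi(\omega_1'),\quad r_i:=\pi(v)^{-1}\pi(v')\pi(w_i').
\]
Each of $v$, $v'$, $w_i'$ has $\nu$-cost $<1$, so $\ell(r_i)<3$. For every gauge~$\mu$, we have $\mu(\omega_1')<1$ for almost all~$i$, so $s_i\to e$. Consequently,
\[
\lim_i\ell(p_j(i)q^{-1})\leq3+\lim_i\ell(qs_iq^{-1})=3.
\]
By (\ref{far}), $p_j(i)$ cannot converge to~$\xi$.
\end{proof}

\begin{numba}\label{Xi}
Fix a $\nu$-family $(\Omega_i)$. Let $\Xi$ be the finite set of those points of $\wb{G}\setminus G$ which are the limit of some $p_j(i)$. There is a pseudometric $d_0$ such that, for $j=1,\ldots,m$:
\begin{itemize}
\item[(i)] if $p_j(i)$ has no limit in $\wb{G}$, then $\lim_id_0(p_j(i),g)>8$ for every $g\in\wb{G}$;
\item[(ii)] if $p_j(i)$ has a limit $g_j\in G$, then $d_0(g_j,\Xi)>8$.
\end{itemize}
Here the distance to the empty set is~$\infty$. To see this, note that in case~(i) the image of $\cU$ under $p_j$ is not a Cauchy filter. So there is a pseudometric $d$ with $\lim_id(p_j(i),g)\geq1$ for all $g\in G$, and hence for all $g\in\wb{G}$. In case~(ii), some pseudometric separates $g_j$ from~$\Xi$. A large multiple of the sum of these finitely many pseudometrics is as required.
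\end{numba}

\begin{la}\label{clear}
In the situation of {\rm\ref{Xi}}, let $\theta$ be a gauge. Then there is a word $y$ with $\pi(y)=e$ such that
\begin{itemize}
\item[\rm(a)] $d_0(\pos(a),\Xi)>4$ for each marker $a$ of~$y$;
\item[\rm(b)] for almost all $i$, we have $y\sim\wt{\Omega}_i\wt{w}_i$, where $\wt{\Omega}_i$ arises from $\Omega_i$ by deleting mirror pairs of markers from small terms, and $\wt{w}_i$ is a string with $\theta(\wt{w}_i)<2$.
\end{itemize}
\end{la}
\begin{proof}
If $\Xi=\emptyset$, take $y:=x_{\alpha(\theta)}$. Otherwise, we use a second, finer family of presentations.

Choose a length function $\ell$ on $P$ with $\{\ell<4\}\sub W(\theta)$. Let $\nu'\geq\theta$ be a gauge which controls $\ell$ and~$d_0$, with $\nu'\geq\nu_\xi$ for all $\xi\in\Xi$. Let $(\Omega_i')$ be a $\nu'$-family, and denote the positions of its main markers by~$p_k'(i)$. Choose a pseudometric $d\geq d_0$ such that, for each~$k$,
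\begin{equation}\label{sep}
\lim_id(p_k'(i),\Xi)>4\quad\mbox{unless $p_k'(i)$ converges to a point of $\Xi$.}
\end{equation}
Finally, let $\theta'\geq\nu'$ be a gauge controlling~$d$. Put $x:=x_{\alpha(\theta')}$, and choose $\theta'$-comparisons
\begin{equation}\label{two}
x\sim\Omega_iw_i\qquad\mbox{and}\qquad x\sim\Omega_i'w_i'.
\end{equation}
Let $M_1$ and $M_2$ be their partner relations. Each has $d$-length $<2$.

We also consider the second equation with the same cancellation scheme, but with \emph{all} terms of $\Omega_i'$ and $w_i'$ linked. Only the letters of $x$ and of the initial word of $\Omega_i'$ are then outer. Let $M_3$ be the resulting partner relation. Its $d_0$-length is $<2$, since all these terms together have $\nu'$-cost $<2$. We restrict $i$ to a set in~$\cU$ on which $M_1$, $M_2$ and the set of $M_3$-pairs within~$x$ do not depend on~$i$.\\[2mm]
\emph{Step 1.} Let $S_1$ be the smallest set of markers of~$x$ such that
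\begin{itemize}
\item $S_1$ contains each marker of $x$ whose $M_1$-partner is a main marker with position converging to a point of~$\Xi$;
\item if $a\in S_1$ has its $M_1$-partner or its $M_2$-partner in~$x$, then that partner belongs to~$S_1$.
\end{itemize}
We claim that the $M_2$-partner of each $a\in S_1$ lies in~$x$. Otherwise, it is the $k$th main marker of~$\Omega_i'$, for some~$k$. This marker is joined by a path of distinct $M_1$- and $M_2$-pairs to a main marker of $\Omega_i$ whose position converges to a point of~$\Xi$. The path has $d$-length $<4$, whence $\lim_id(p_k'(i),\Xi)\leq4$. By~(\ref{sep}), $p_k'(i)$ converges to a point of~$\Xi$. This contradicts Lemma~\ref{right}.

Thus, in the second comparison, the classes meeting $S_1$ contain no main marker. They remain classes when all terms are linked. In particular, $S_1$ is a union of $M_3$-pairs.\\[2mm]
\emph{Step 2.} Consider the graph on the markers of $x$ whose edges are the $M_1$- and $M_3$-pairs within~$x$. By Step~1, $S_1$ is a union of components. Let $S_2$ be the union of those other components which contain a marker $a$ with $d_0(\pos(a),\Xi)\leq4$.

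We claim that the $M_1$-partner of each $a\in S_2$ lies in~$x$. Otherwise, it is the $j$th main marker of~$\Omega_i$, for some~$j$. As $M_1$ and $M_3$ together have $d_0$-length $<4$, we get $\lim_id_0(p_j(i),\Xi)\leq8$. By \ref{Xi}\,(i) and~(ii), $p_j(i)$ converges to a point of~$\Xi$. But then $a\in S_1$, a contradiction. So $S_2$ is a union of $M_1$-pairs.\\[2mm]
\emph{Step 3.} Delete $S_2$ from $x$ to obtain a word~$y_0$, and delete $S_1$ from $y_0$ to obtain a word~$y$. Then $\pi(y)=e$ and (a) holds.

In the first equation of (\ref{two}), delete the classes meeting~$S_2$. By Step~2, their outer markers all lie in~$S_2$. This gives
\[
y_0\sim\wt{\Omega}_iv_i,
\]
with $\wt{\Omega}_i$ as in (b) and a string $v_i$ with $\theta(v_i)<1$.

Now take the second equation of (\ref{two}) for one~$i$, with all terms linked. Delete first the classes meeting~$S_2$. They contain no marker of $x$ outside~$S_2$. Then delete also the classes meeting~$S_1$. By Step~1, their outer markers all lie in~$S_1$, so this second deletion does not affect the initial word. We obtain
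\[
y_0\sim\omega v'\qquad\mbox{and}\qquad y\sim\omega v'',
\]
with the same word~$\omega$, and with strings $v',v''$ of $\nu'$-cost $<2$. Hence $\ell(y_0^{-1}y)<4$. By the choice of~$\ell$, we have $y\sim y_0v$ for a string $v$ with $\theta(v)<1$. Thus (b) holds with $\wt{w}_i:=v_iv$.
\end{proof}

\section{Completeness of the normal closure}\label{secB}

We shall find an approximate limit of $(x_\alpha)$ for each prescribed precision. The following homomorphisms serve to show that all these approximate limits coincide.

Fix a bi-invariant Riemannian distance $\rho$ on $\SO(3)$. For a pseudometric~$d$, call a homomorphism $f\colon K\to\SO(3)$ \emph{$d$-Lipschitz} if
\[
\rho\big(f(gtg^{-1}),f(hth^{-1})\big)\leq d(g,h)\quad\mbox{for all $g,h\in G$ and $t\in T$.}
\]
Call $f$ \emph{Lipschitz} if this holds for some~$d$.

\begin{la}\label{lip}
\begin{itemize}
\item[\rm(a)] The Lipschitz homomorphisms separate the points of~$K$.
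\item[\rm(b)] Let $f$ be $d$-Lipschitz, $n\in\N$, and $\mu$ be a gauge controlling~$nd$. If $\Omega^\circ$ arises from a word $\Omega$ by deleting all markers from some disjoint terms of $\mu$-cost~$C$, then
\[
\rho\big(f(\kappa(\Omega)),f(\kappa(\Omega^\circ))\big)\leq C/n.
\]
In particular, $\rho(f(k),e)<1/n$ for $k\in K\cap W(\mu)$, and $f$ is continuous.
\end{itemize}
\end{la}
\begin{proof}
(a) Let $e\neq k\in K$, and let $g_rt_rg_r^{-1}$ for $r=1,\ldots,s$ be the distinct free generators occurring in~$k$. The group $\SO(3)$ contains a free group of rank~$s$ and has a surjective exponential function. So there are $X_1,\ldots,X_s\in\mathfrak{so}(3)$ whose exponentials freely generate a free group. Choose a pseudometric $d$ with $d(g_r,g_{r'})\geq1$ whenever $g_r\neq g_{r'}$, and define $f$ by
\[
f(gtg^{-1}):=\exp\Big(\sum_{r\colon t_r=t}\max\{0,1-d(g,g_r)\}\,X_r\Big).
\]
Then $f$ is Lipschitz with respect to a multiple of~$d$. Since $f(g_rt_rg_r^{-1})=\exp X_r$ for all~$r$, we have $f(k)\neq e$.

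(b) The markers of one term contribute a factor $k_1\cdots k_s\,l_s^{-1}\cdots l_1^{-1}$ to the product~(\ref{kappa}). Here $k_r$ and $l_r$ are the conjugates of the same element $t^{\pm1}$ by the two positions of a mirror pair. By bi-invariance, the image of this factor has distance at most $\sum_r\rho(f(k_r),f(l_r))$ from~$e$. This is at most $1/n$ times the $\mu$-cost of the term. Summing over the terms and using bi-invariance again proves the estimate. The last assertion follows by taking a string for~$\Omega$ and using Lemma~\ref{nbhd}.
\end{proof}

\begin{prop}\label{approx}
For each length function $\ell$ on $P$, there is $z\in K$ such that
\begin{itemize}
\item[\rm(a)] $\ell(x_\beta^{-1}z)\leq4$ for all sufficiently large $\beta$;
\item[\rm(b)] $f(x_\beta)\to f(z)$ for every Lipschitz homomorphism $f$.
\end{itemize}
\end{prop}
\begin{proof}
Let $\nu$ be a gauge controlling~$\ell$. Fix a $\nu$-family $(\Omega_i)$, and let $\Xi$ and $d_0$ be as in~\ref{Xi}.

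Let $\theta\geq\nu$ be any gauge controlling~$d_0$. Lemma~\ref{clear} provides a word $y$ and equations $y\sim\wt{\Omega}_i\wt{w}_i$. Choose cancellation schemes for them. Link the terms of $\wt{w}_i$ and the subterms remaining from the small terms of~$\Omega_i$. For almost all~$i$, the linked terms have $\theta$-cost $<3$. The outer markers are those of~$y$ and the main markers, which still have the positions $p_j(i)$. As in \ref{compare}, the partner relation is the same for almost all~$i$.

Suppose that a marker $a$ of $y$ is the partner of the $j$th main marker. Then the latter has the same label for almost all~$i$; call it~$t_j$. By Lemma~\ref{cancel}\,(b), we have $d_0(\pos(a),p_j(i))<3$ for almost all~$i$. Hence $p_j(i)$ has a limit $g_j\in\wb{G}$, by~\ref{Xi}\,(i). By Lemma~\ref{clear}\,(a), this limit is not in~$\Xi$. Thus
\[
g_j\in G.
\]
Note that $g_j$ and $t_j$ are determined by $j$ and the family $(\Omega_i)$. They do not depend on~$\theta$.

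Now delete all classes of markers which contain no main marker. For almost all~$i$, we obtain an equation
\begin{equation}\label{trim}
z_\theta\sim\Omega_i^\flat w_i^\flat,
\end{equation}
where the word $z_\theta$ does not depend on~$i$ and retains exactly those markers of~$y$ whose partners are main markers. We have $\pi(z_\theta)=e$. So by (\ref{kappa}), the value of $z_\theta$ has the form
\begin{equation}\label{form}
\prod_{r=1}^s q_r\,t_{j_r}^{\varepsilon_r}\,q_r^{-1}
\end{equation}
with distinct $j_1,\ldots,j_s\in\{1,\ldots,m\}$, signs $\varepsilon_r=\pm1$ and elements $q_r\in G$. Moreover, by Lemma~\ref{cancel}\,(b),
\begin{equation}\label{near}
d(q_r,g_{j_r})\leq3\quad\mbox{for every pseudometric $d$ controlled by $\theta$.}
\end{equation}

We need two estimates for $z_\theta$. First, no main marker has been deleted. So $\Omega_i^\flat$ consists of the initial word $x_\alpha$ of~$\Omega_i$, followed by a string of $\nu$-cost $<1$. As $\theta(w_i^\flat)<2$, equation~(\ref{trim}) gives $\ell(x_\alpha^{-1}z_\theta)<3$. Since $\alpha\geq\alpha(\nu)$, we conclude that
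\begin{equation}\label{estone}
\ell(x_\beta^{-1}z_\theta)<4\quad\mbox{for all $\beta\geq\alpha(\nu)$.}
\end{equation}
Second, let $f$ be $d$-Lipschitz, and suppose that $\theta$ controls $nd$ for some $n\in\N$. Delete all markers from the linked terms of $\Omega_i^\flat w_i^\flat$, and all markers from the small terms of~$\Omega_i$. In both cases, exactly the main markers remain, in their original positions. The two resulting words therefore have the same image under~$\kappa$. Lemma~\ref{lip}\,(b) yields
\[
\rho(f(z_\theta),f(x_{\beta(i)}))<3/n+1/n
\]
for almost all~$i$. As $\beta(i)\geq\alpha(\theta)$ for almost all~$i$, the last assertion of that lemma now shows that
\begin{equation}\label{esttwo}
\rho(f(z_\theta),f(x_\beta))<5/n\quad\mbox{for all $\beta\geq\alpha(\theta)$.}
\end{equation}

Finally, let $\theta$ vary. Since $m$ is fixed, there are only finitely many possible sequences $(j_1,\varepsilon_1,\ldots,j_s,\varepsilon_s)$ in~(\ref{form}). One of them occurs for a cofinal set of gauges~$\theta$. Along this set, $q_r\to g_{j_r}$ in~$G$ by~(\ref{near}), and hence
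\[
z_\theta\;\to\;z:=\prod_{r=1}^sg_{j_r}\,t_{j_r}^{\varepsilon_r}\,g_{j_r}^{-1}\in K.
\]
Now (a) follows from (\ref{estone}). By (\ref{esttwo}) and the continuity of~$f$, we have $\limsup_\beta\rho(f(z),f(x_\beta))\leq5/n$ for every $n\in\N$, which proves~(b).
\end{proof}

\noindent{\bf Proof of Theorem B.}
Let $(x_\alpha)$ be a left Cauchy net in~$K$. For each length function $\ell$ on~$P$, Proposition~\ref{approx} provides an element $z_\ell\in K$. For every Lipschitz homomorphism~$f$, the value $f(z_\ell)=\lim_\beta f(x_\beta)$ is independent of~$\ell$. By Lemma~\ref{lip}\,(a), all $z_\ell$ are equal to one element~$z$. Thus, for every~$\ell$, we have $\ell(x_\beta^{-1}z)\leq4$ for all sufficiently large~$\beta$. The sets $\{\ell\leq4\}$ form a basis of identity neighbourhoods in~$P$, so $x_\beta\to z$.\qed

\section{Completeness of free products}

Let $(G_j)_{j\in J}$ and $Q$ be as in Theorem~A. The direct product $G:=\prod_{j\in J}G_j$ is Raikov complete, and we regard each $G_j$ as a subgroup of it. Let $F$ be the discrete free group on generators $t_j$ for $j\in J$. Define $P=G*F$, $\pi$ and $K$ as before.

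Let $L$ be the kernel of the retraction $P\to F$ which is trivial on~$G$. It is an open, hence closed, subgroup of~$P$. There is a continuous homomorphism
\[
\sigma\colon Q\to L\quad\mbox{with}\quad\sigma(g)=t_jgt_j^{-1}\quad\mbox{for $g\in G_j$,}
\]
and $\pi\circ\sigma=(\pr_j)_{j\in J}$.

\begin{la}\label{retract}
There is a continuous homomorphism $\tau\colon L\to Q$ with $\tau\circ\sigma=\id_Q$.
\end{la}
\begin{proof}
Give $Q^F$ the product topology, and let $F$ act on it by $(a\cdot\phi)(b):=\phi(ba)$. As $F$ is discrete, $Q^F\rtimes F$ is a topological group. Define a continuous homomorphism $\psi\colon G\to Q^F$ as follows: for $g=(g_j)_{j\in J}$, put $\psi(g)(t_j):=g_j$ for $j\in J$, and $\psi(g)(b):=e$ for all other $b\in F$.

Together with the inclusion of~$F$, the map $\psi$ induces a continuous homomorphism $\Psi\colon P\to Q^F\rtimes F$, and $\Psi(L)\sub Q^F$. So $\tau(x):=\Psi(x)(e)$ defines a continuous homomorphism $L\to Q$. For $g\in G_j$, we have
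\[
\tau(\sigma(g))=(t_j\cdot\psi(g))(e)=\psi(g)(t_j)=g.
\]
Since the $G_j$ generate $Q$, the assertion follows.
\end{proof}

\noindent{\bf Proof of Theorem A.}
(a) The condition is necessary, as each $\pr_j$ is continuous. Conversely, let $(x_\alpha)$ be a left Cauchy net in~$Q$ all of whose projections converge. Then $y_\alpha:=\sigma(x_\alpha)$ defines a left Cauchy net in~$P$, and $g_\alpha:=\pi(y_\alpha)$ converges to some $g\in G$. The elements $k_\alpha:=y_\alpha g_\alpha^{-1}$ lie in~$K$, and
\[
k_\alpha^{-1}k_\beta=g_\alpha(y_\alpha^{-1}y_\beta)g_\beta^{-1}\;\to\;geg^{-1}=e
\]
as $\alpha$ and $\beta$ increase. By Theorem~B, $(k_\alpha)$ converges to some $k\in K$. Thus $y_\alpha\to kg$, and $kg\in L$ because $L$ is closed. By Lemma~\ref{retract}, $x_\alpha=\tau(y_\alpha)\to\tau(kg)$.

(b) If a net in $Q$ is both left and right Cauchy, then so are its projections. They converge by Raikov completeness of the~$G_j$, and (a) applies.

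(c) The projections of a left Cauchy net in $Q$ are left Cauchy. They converge by Weil completeness of the~$G_j$, and (a) applies again.\qed

\end{document}
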